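\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\g}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal estimation of total effects in linear models\\ with arbitrary latent confounding}
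\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how precisely a total causal effect can be estimated in a linear structural equation model with dependent errors, given its acyclic directed mixed graph. Existing results compare estimators within restricted families, such as two-stage least squares with different conditional instrumental sets, where a best member need not exist. We determine the optimum over all estimators, for every graph. First, we prove a local asymptotic minimax lower bound that holds for every error distribution with finite variance. It is the smallest variance obtainable by using functions of residuals as instruments for other functions of residuals. Second, we construct an estimator that attains the bound on an open dense set of models whenever a polynomial-time graphical criterion holds. If the criterion fails, the effect is unidentified for almost all edge coefficients. Third, we show that under Gaussian errors the bound equals the parametric Cram\'er--Rao bound. Fourth, we read off from the graph a set of variables outside of which everything can be discarded without changing the bound.
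\end{abstract}

\section{Introduction}

Suppose that we know the causal graph of a linear system, but that latent confounding prevents us from estimating the total effect of $X$ on $Y$ by regression. The graph may still offer many consistent estimators, with very different variances. What is the smallest attainable variance, and which estimator attains it?

So far this question has been approached one family of estimators at a time. \citet{HBM} compare two-stage least squares estimators across linearly valid conditional instrumental sets $(Z,W)$. They construct a tuple $(Z^o,W^o)$ that, under a graphical condition, no other tuple dominates. They also show that there may be no tuple that is best in all models, and ask for results on broader classes of estimators. \citet{MSD} derive the asymptotic variances of estimators based on the half-trek criterion \citep{FDD} and leave variance-optimal estimation open. \citet{TDE} characterize the direct effects that are identifiable under generic non-Gaussian errors. These include effects that no covariance-based method can recover, and for them only a heuristic estimator is proposed. Up to moment conditions, the three papers use the same model for acyclic graphs. To our knowledge its efficiency bound has not been determined.

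More is known without latent confounding. There, an optimal adjustment set exists \citep{HPM,RS}, recursive least squares is optimal among covariance-based estimators \citep{GP}, and uninformative variables can be found graphically \citep{GPR}. Efficiency theory is also available for particular patterns of independence, such as mutually independent errors \citep{CB} or an error that is independent of an observed instrument \citep{Poirier}. \citet{HNT} show that the Gaussian likelihood exploits covariance restrictions by using residuals as instruments.

A general graph poses three further difficulties. The errors satisfy many overlapping independences, and a least favourable submodel has to preserve all of them at once. The errors may be discrete or have singular distributions, so that scores need not exist. Finally, the effect may be identified although the coefficients that define the residuals are not.

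In this paper we overcome these difficulties. We introduce \emph{instrument functions}, which are sums of products of centred functions of independent blocks of errors. They include the influence functions of adjustment, two-stage least squares and half-trek estimators. Our first main result is that they are complete: at every model, the local minimax risk is at least that of the best instrument function (Theorem~\ref{thm:lower}). Our second main result is an estimator that attains this risk on an open dense set of models, for every graph in which the effect is generically identifiable (Theorem~\ref{thm:upper}). It needs no choice of instruments, no smoothness of the errors and no identification of the other coefficients. We then compute the bound for Gaussian errors, and show that the variables in $(Z^o,W^o)$ always suffice for it, although two-stage least squares can miss it by an arbitrarily large factor. The proofs are collected in the Appendix.

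\section{Preliminaries}

\noindent\emph{Graphs:} Let $\g$ be an acyclic directed mixed graph with nodes $1,\dots,p$, numbered so that $j\to i$ implies $j<i$. The parents of $i$ are $\pa(i)$. The set $\sib(i)$ consists of $i$ and all $l$ with $l\leftrightarrow i$. Both extend to sets by taking unions. Non-empty sets $S$ and $T$ are \emph{detached} if $T\cap\sib(S)=\emptyset$. A set is \emph{connected} if it is connected by bi-directed edges among its own nodes, and the maximal connected sets are the \emph{districts}. We fix an exposure $X=V_x$ and an outcome $Y=V_y$, where $y\neq x$ is a descendant of $x$. The causal nodes $\cn(x,y)$ are the nodes other than $x$ on directed paths from $x$ to $y$.

\medskip\noindent\emph{Linear structural equation models:} Let $\A$ be the space of $p\times p$ matrices $A$ with $A_{ij}=0$ unless $j\to i$, with the Euclidean inner product and norm $|\cdot|$. A random vector $\e$, or its law $Q$, is \emph{Markov} if $\e_S$ and $\e_T$ are independent for all detached $S,T$. A model is a pair $\theta=(A,Q)$, where $A\in\A$ and $Q$ is Markov with finite second moments. We observe $n$ independent copies of
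\[
V=AV+\e,\qquad \e\sim Q .
\]
The error means are unrestricted, which amounts to including intercepts. We write $\bar\e=\e-E\e$, $\Omega=\cov(\e)$ and $\Sigma=\cov(V)$. The set $\Theta$ of all models carries the metric $d(\theta,\theta')=|A-A'|+W_2(Q,Q')$, where $W_2$ is the quadratic Wasserstein distance.

\medskip\noindent\emph{Total effects:} The total effects are the entries of $\T=(\tau_{ij})=(\Id-A)^{-1}$. Our target is $\tau(A)=\tau_{yx}$. Its gradient $\nabla\tau(A)\in\A$ has entry $\tau_{yi}\tau_{jx}$ at the edge $j\to i$.

\medskip\noindent\emph{Path ranks:} Let $r(S,T)$ be the largest number of node-disjoint directed paths from $S$ to $T$, where paths of length zero are allowed. It is computable by a maximum flow. By the Lindstr\"om--Gessel--Viennot lemma, the submatrix $\T_{T,S}$ has rank at most $r(S,T)$, with equality outside a proper algebraic subset of $\A$ \citep[see][]{STD}.

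\medskip\noindent\emph{Losses:} A loss is a bounded, continuous and even function $\ell\ge0$ that is non-decreasing on $[0,\infty)$. We write $\mathrm{risk}_\ell(v)$ for its mean under $N(0,v)$, and set $\mathrm{risk}_\ell(\infty)=\sup\ell$.

\section{Valid instrument functions}\label{sec:valid}

For detached $S$ and $T$, any function of $\e_S$ is uncorrelated with any function of $\e_T$, and can therefore serve as an instrument for it. The following definition collects these estimating equations.

\begin{definition}\label{def:inst}
The space $\I(Q)$ of \emph{instrument functions} is the linear span of the functions
\[
e\mapsto\{f(e_S)-Ef(\e_S)\}\{g(e_T)-Eg(\e_T)\},\qquad e\in\mathbb R^p,
\]
where $S,T$ are detached and $f,g$ have bounded continuous gradients. For $\psi\in\I(Q)$, let $D\psi\in\A$ have entry $E\{V_j\,\partial_i\psi(\e)\}$ at the edge $j\to i$. We call $\psi$ \emph{valid} if $D\psi=\nabla\tau(A)$, and define
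\begin{equation}\label{eq:bound}
\sigma^2(\theta)=\inf\bigl\{E\psi(\e)^2:\ \psi\in\I(Q),\ E\{V_j\,\partial_i\psi(\e)\}=\tau_{yi}\tau_{jx}\text{ for all }j\to i\bigr\},
\end{equation}
with $\inf\emptyset=\infty$.
\end{definition}

Validity says that if we evaluate $\tau$ at slightly wrong coefficients, then adding the mean of $\psi$ at the resulting residuals cancels the error to first order. The usual estimators correspond to linear $f$ and $g$.

\begin{proposition}\label{prop:cov}
Suppose that $\Omega$ is positive definite. Let $H$ be a function of the covariance matrix that is differentiable at $\Sigma$ and returns $\tau(A')$ for all parameters $(A',\Omega')$ near $(A,\Omega)$. Then the influence function of $H$ is the valid instrument function $\bar\e^\top\Gamma\bar\e/2$, for a symmetric matrix $\Gamma$ with
\begin{equation}\label{eq:linear}
\Gamma_{il}=0\ \text{ for } l\in\sib(i),\qquad(\Gamma\Omega\T^\top)_{ij}=\tau_{yi}\tau_{jx}\ \text{ for } j\to i.
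\end{equation}
\end{proposition}

In particular, $\sigma^2(\theta)$ is at most the asymptotic variance of two-stage least squares with any linearly valid $(Z,W)$ such that $\Sigma_{xz.w}\neq0$.

We next determine when valid instrument functions exist. Some changes of $A$ can never be detected. Following \citet{TDE}, let
\[
R_i=\{l:\sib(l)\not\subseteq\sib(i)\},\qquad
\K(A)=\{\Delta\in\A:(\Delta\T)_{il}=0\text{ for all $i$ and }l\in R_i\}.
\]
For every $B\in A+\K(A)$ the residual vector $(\Id-B)V$ is Markov (Lemma~\ref{lem:group}). We call $A$ \emph{generic} if each $\T_{\pa(i),R_i}$ has rank $r\{R_i,\pa(i)\}$.

\begin{definition}\label{def:reg}
A model $(A,Q)$ is \emph{regular} if $A$ is generic and (i) $(\Id-B)V$ is Markov only for $B\in A+\K(A)$, and (ii) $\ip{D\psi}{\Delta}=0$ for all $\psi\in\I(Q)$ only for $\Delta\in\K(A)$.
\end{definition}

These are the usual uniqueness and rank conditions for moment estimation, imposed only up to $\K(A)$.

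\begin{proposition}\label{prop:dense}
(a) For every graph, the regular models are dense in $\Theta$. (b) Suppose that $\Omega$ is positive definite, that $(A,\Omega)$ is the only parameter with covariance matrix $\Sigma$, and that the map $(A',\Omega')\mapsto\Sigma'$ has injective derivative there. Then $(A,Q)$ is regular for every Markov $Q$ with covariance $\Omega$.
\end{proposition}

Part (b) covers almost all $(A,\Omega)$ in every half-trek identifiable graph. The next criterion adapts the one of \citet{TDE} from direct to total effects.

\begin{theorem}\label{thm:criterion}
Consider the condition
\begin{equation}\label{eq:flow}
r\{R_i\cup\{x\},\pa(i)\}=r\{R_i,\pa(i)\}\qquad\text{for all }i\in\cn(x,y).
\end{equation}
If it holds, then at every regular model the law of $V$ determines $\tau(A)$ and $\sigma^2(\theta)<\infty$. If it fails, then for almost every $A$ and every $Q$ we have $\sigma^2(\theta)=\infty$, and every real number is the total effect in some model with the same law of $V$.
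\end{theorem}

\begin{example}[No valid tuple]
Take the edges $Z\leftrightarrow X\leftrightarrow Y$, $X\to Y$ and $Z\to Y$. There is no linearly valid conditional instrumental set, and $\Sigma$ does not determine the effect. Yet $x\in R_y$, so \eqref{eq:flow} holds.
\end{example}

\section{Efficient estimation}\label{sec:eff}

\subsection{A lower bound for all estimators}

Our first main result shows that no method improves on instrument functions. It makes no assumption beyond $\theta\in\Theta$.

\begin{theorem}\label{thm:lower}
For every graph, every $\theta\in\Theta$, every loss $\ell$, every $\delta>0$ and every sequence of estimators $\tilde\tau_n$,
\[
\liminf_{n\to\infty}\ \sup_{d(\theta',\theta)<\delta}E_{\theta'}\,\ell\bigl[n^{1/2}\{\tilde\tau_n-\tau(A')\}\bigr]\ \ge\ \mathrm{risk}_\ell\{\sigma^2(\theta)\}.
\]
\end{theorem}

As in \citet{Chamberlain}, the bound refers to arbitrarily small fixed neighbourhoods and is proved by passing to a more tractable law nearby. We truncate the errors and add logistic noise, whose scale increases steeply along the causal order. This preserves all independences, and the ordering of the scales prevents the noise from creating information about $A$.

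At the smoothed law we construct submodels that satisfy all independences exactly. For this we use the interaction measures of \citet{Streitberg}, in the spirit of the connected set parametrization of \citet{DR}. Related descriptions of tangent spaces of Markov models are given by \citet{PS}. For smooth densities that are comparable to a product density, $\sigma^2(\theta)$ is also the classical semiparametric bound at $\theta$ itself (Lemma~\ref{lem:tangent}).

\begin{example}[One instrument]
Take $Z\to X\to Y$ and $X\leftrightarrow Y$, with first-stage coefficient $\alpha\ne0$. Let $(\e_x,\e_y)$ have a smooth positive density with location score $(s_x,s_y)$ and finite Fisher information matrix $\mathcal J$. The law of $Z$ is any with positive variance. After integration by parts, validity reads $E(\psi\bar Zs_x)=0$ and $\alpha E(\psi\bar Zs_y)=1$, where $\bar Z=Z-EZ$. Hence $\sigma^2(\theta)=(\mathcal J^{-1})_{yy}/\{\alpha^2\var(Z)\}$. Two-stage least squares has $\var(\e_y)\ge(\mathcal J^{-1})_{yy}$ in the numerator instead.
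\end{example}

\subsection{An estimator that attains the bound}

Let $\mathcal H_S$ be the reproducing kernel Hilbert space of the kernel $\exp(-|e-e'|^2/2)$ on $\mathbb R^S$, with feature map $\Phi_S$. Let $\mathcal H$ be the direct sum of $\mathcal H_S\otimes\mathcal H_T$ over all detached pairs. Given a law for $V$ and $B\in\A$, put $e=(\Id-B)V$ and
\begin{gather*}
\xi=\bigl(\{\Phi_S(e_S)-E\Phi_S(e_S)\}\otimes\{\Phi_T(e_T)-E\Phi_T(e_T)\}\bigr)_{(S,T)},\\
m(B)=E\xi,\qquad \C(B)=E(\xi\otimes\xi),\qquad J(B)=-\partial m(B)/\partial B .
\end{gather*}
The quantity $\|m(B)\|^2$ is a sum of Hilbert--Schmidt independence criteria \citep{Gretton}, and vanishes if and only if $e$ is Markov.

We set aside a pilot sample of $\lceil n/\log n\rceil$ observations and compute $\hat m,\hat\C,\hat J$ from its empirical law. We compute $\tilde m$ in the same way from the remaining observations. With $*$ denoting the adjoint, the estimator has three steps.
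\begin{enumerate}
\item Let $\hat A$ minimize $\|\hat m(B)\|+|B|^2/\log n$ over $B\in\A$.
\item Let $\hat w$ minimize, over $w\in\mathcal H$,
\begin{equation}\label{eq:ridge}
\ip{w}{\hat\C(\hat A)w}+n^{-1/4}\|w\|^2+n^{1/4}\,|\hat J(\hat A)^*w-\nabla\tau(\hat A)|^2 .
\end{equation}
\item Return $\hat\tau=\tau(\hat A)+\ip{\hat w}{\tilde m(\hat A)}$ and $\hat\sigma^2=\ip{\hat w}{\hat\C(\hat A)\hat w}$.
\end{enumerate}
The first step is a penalized version of the estimators of \citet{SHPP} and \citet{TDE}. The second is a regularized sample version of \eqref{eq:bound}, related to estimation with a continuum of moments \citep{CF}.

\begin{theorem}\label{thm:upper}
Suppose that \eqref{eq:flow} holds. There is an open dense set $\Theta^\circ\subseteq\Theta$, containing all regular models, such that for every $\theta\in\Theta^\circ$ the bound $\sigma^2(\theta)$ is finite and the following hold.

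(i) Under $\theta$, $n^{1/2}\{\hat\tau-\tau(A)\}\to N\{0,\sigma^2(\theta)\}$ in distribution and $\hat\sigma^2\to\sigma^2(\theta)$ in probability.

(ii) For every loss $\ell$,
\[
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{d(\theta',\theta)<\delta}E_{\theta'}\,\ell\bigl[n^{1/2}\{\hat\tau-\tau(A')\}\bigr]=\mathrm{risk}_\ell\{\sigma^2(\theta)\}.
\]
\end{theorem}

Theorems~\ref{thm:criterion}, \ref{thm:lower} and \ref{thm:upper} give a dichotomy for every triple $(\g,X,Y)$. Either the effect is unidentified for almost all coefficients, or one estimator is locally asymptotically minimax at an open dense set of models. The value $\sigma^2(\theta)=0$ is allowed. In that case $\hat\tau$ converges faster than $n^{-1/2}$.

\subsection{Gaussian errors}

Gaussian models need separate attention, because they can fail to be regular even when a valid tuple exists. For positive definite $\Omega$, let $\sigma^2_{\rm lin}(A,\Omega)$ be the infimum of $\tr(\Gamma\Omega\Gamma\Omega)/2$ over symmetric $\Gamma$ satisfying \eqref{eq:linear}. This is a least squares problem in fewer than $p^2$ unknowns.

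\begin{theorem}\label{thm:gauss}
Let $\Omega$ be positive definite.

(i) If $Q$ is Gaussian, then $\sigma^2(\theta)=\sigma^2_{\rm lin}(A,\Omega)$, and this is the Cram\'er--Rao bound for $\tau$ in the parametric Gaussian model of $\g$.

(ii) Suppose that $\tau(A)$ equals a fixed rational function of $\Sigma$ for almost all $(A,\Omega)$, as it does if a linearly valid conditional instrumental set exists. Then conclusion (i) of Theorem~\ref{thm:upper} holds for Gaussian $Q$ and almost all $(A,\Omega)$.

(iii) If no four nodes induce a path or a cycle in the bi-directed part of $\g$, then $\sigma^2(A,Q)\le\sigma^2_{\rm lin}(A,\Omega)$ for every Markov $Q$ with covariance $\Omega$.
\end{theorem}

By (i) and (ii), nothing is lost by not knowing that the errors are Gaussian. For the graphs in (iii), Gaussian errors are moreover least favourable. The treatment of unidentified Gaussian parameters in (ii) uses constant rank arguments, as in \citet{Shapiro}.

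\begin{example}[Unbounded gain over the best tuple]\label{ex:gain}
\citet{HBM} use the graph with edges $V_1\to X\to Y$, $V_1\to V_2\to V_3$ and $X\leftrightarrow Y\leftrightarrow V_3$ to show that an optimal tuple need not exist. Let the errors be Gaussian, let $\e_1,\e_2$ have variance one, and let $\alpha\neq0$ and $b$ be the coefficients of $V_1\to X$ and $V_1\to V_2$. Write $\e_y=\beta_x\e_x+\beta_3\e_3+\eta$, with $\eta$ independent of $(\e_x,\e_3)$. Put $\omega=\var(\eta)$, $s=\omega+\beta_x^2\Omega_{xx}$ and $t=\beta_3^2\Omega_{33}$.

The best of the five valid tuples has asymptotic variance $\{s+\min(t,sb^2)\}/\alpha^2$. Now change $\tau$ at unit rate, and the coefficients of $V_1\to X$ and $V_2\to V_3$ at rates $u$ and $v$. After minimizing over the other parameters, the Fisher information is
\[
\frac{u^2}{\Omega_{xx}}+v^2\Bigl(\frac{1+b^2}{\Omega_{33}}+\frac{\beta_3^2}{\omega}\Bigr)+\frac{(\alpha-\beta_xu-\beta_3bv)^2}{\omega}.
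\]
Minimizing over $u,v$ and inverting gives
\[
\sigma^2(\theta)=\frac1{\alpha^2}\Bigl\{s+\frac{b^2t\omega}{(1+b^2)\omega+t}\Bigr\}.
\]
This is strictly smaller whenever $bt\ne0$. The ratio of the two variances diverges if $s$ is fixed, $b,t\to\infty$ and $b^2\omega\to0$.
\end{example}

\subsection{Selecting variables}

The optimal instrument function depends on the model. A sufficient set of variables, on the other hand, can be read off the graph.

\begin{theorem}\label{thm:select}
Let $U$ be the union of the districts that meet $\cn(x,y)$, and let $\Omega$ be positive definite. Then $\sigma^2(\theta)$ is unchanged if $\g$ is replaced by its latent projection onto $U\cup\pa(U)$, and $\theta$ by the induced model for these variables.
\end{theorem}

This is an efficiency counterpart of the district decomposition of \citet{Tian}. If $Y$ is the only proper descendant of $X$, the setting of \citet{HBM}, then $U$ is the district of $Y$. The set $U\cup\pa(U)$ is then contained in $\{X,Y\}\cup Z^o\cup W^o$. Their tuple therefore always contains enough variables, even if $Z^o$ is empty or another tuple gives a better two-stage least squares estimator. The loss in Example~\ref{ex:gain} is due to the way these variables are combined.

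\section{Discussion}

Three questions remain open. First, the lower bound holds at every model, but we have not determined the exact risk on the nowhere dense complement of $\Theta^\circ$, where weak identification can occur. Second, our results are asymptotic and concern a fixed graph. The pilot step is non-convex and the number of detached pairs can be exponential in $p$, so computation and finite sample behaviour need further study. Third, the smoothing argument relies on the causal order, and we do not know whether Theorem~\ref{thm:lower} extends to cyclic graphs with arbitrary errors.

\appendix

\section{Preparatory results}

For $b,\Delta\in\A$, define
\[
\Lambda_\theta(b)=\inf\{E\psi^2:\psi\in\I(Q),\ D\psi=b\},\qquad
I_\theta(\Delta)=\sup_{\psi\in\I(Q)}\{2\ip{D\psi}{\Delta}-E\psi^2\},
\]
so that $\sigma^2(\theta)=\Lambda_\theta\{\nabla\tau(A)\}$. All expectations are finite, since $f$ and $g$ grow at most linearly and their arguments are independent. Independence also gives $E\partial_i\psi=0$. If $(\Id-B)V$ is Markov with law $Q_B$, we write $\theta_B=(B,Q_B)$. This model generates the same law of $V$ as $\theta$.

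\begin{lemma}\label{lem:dual}
The function $\Lambda_\theta$ is lower semicontinuous, is finite exactly on the range of $D$, and satisfies
\begin{equation}\label{eq:dual}
\Lambda_\theta(b)=\sup_\Delta\{2\ip b\Delta-I_\theta(\Delta)\}.
\end{equation}
Both $I_\theta$ and $\Lambda_\theta$ are unchanged if $f,g$ are required to be smooth with compact support. Moreover,
\begin{equation}\label{eq:kernel}
\Lambda_\theta(b)=\inf\{\ip w{\C(A)w}:w\in\mathcal H,\ J(A)^*w=b\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Lambda_\theta^{1/2}$ is a seminorm on the finite-dimensional range of $D$ and is infinite elsewhere. Thus $\Lambda_\theta$ is convex and lower semicontinuous, and \eqref{eq:dual} is the Fenchel--Moreau theorem. The same holds for any linear class of functions $\psi$. Two classes therefore give the same $I_\theta$ and $\Lambda_\theta$ if their sets of pairs $(D\psi,E\psi^2)$ have the same closure.

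By cutting off and mollifying, we can approximate $f$ and $\nabla f$ pointwise by smooth compactly supported functions with uniformly bounded gradients, and likewise $g$. Dominated convergence then applies to $D\psi$ and $E\psi^2$. Truncating the Fourier transform of such a function approximates it, uniformly together with its gradient, by elements of $\mathcal H_S$.

For $w\in\mathcal H$, the function $\psi_w=\ip w\xi$ has $D\psi_w=J(A)^*w$ and $E\psi_w^2=\ip w{\C(A)w}$, both continuous in $w$. Finite sums of tensors are dense in $\mathcal H$ and give elements of $\I(Q)$. This proves \eqref{eq:kernel}.
\end{proof}

Let $\mathcal K$ be the set of unit lower triangular matrices $K$ with $K_{il}=0$ for $l\in R_i$. Since inclusion of sibling sets is transitive, $\mathcal K$ is a group \citep[cf.][]{DKZ}. The Markov statement in the next lemma is due to \citet{TDE}.

\begin{lemma}\label{lem:group}
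Let $B\in A+\K(A)$.

(a) The vector $(\Id-B)V$ is Markov, $\K(B)=\K(A)$, and $D\psi$ is orthogonal to $\K(A)$ for all $\psi\in\I(Q)$.

(b) If $A$ is generic, then so is $B$. There are then a variance preserving bijection $\psi\mapsto\tilde\psi$ from $\I(Q_B)$ to $\I(Q)$ and a linear map $L_B$ on $\A$, continuous in $B$, with $D_\theta\tilde\psi=L_B^*D_{\theta_B}\psi$. In particular $\Lambda_\theta(L_B^*b)\le\Lambda_{\theta_B}(b)$.

(c) If $A$ is generic and \eqref{eq:flow} holds, then $\tau(B)=\tau(A)$, $L_B^*\nabla\tau(B)=\nabla\tau(A)$ and $\sigma^2(\theta_B)=\sigma^2(\theta)$.
\end{lemma}

\begin{proof}
(a) Let $\bar S=\{l:\sib(l)\subseteq\sib(i)\text{ for some }i\in S\}$. If $S,T$ are detached, so are $\bar S,\bar T$. Indeed, if $\sib(l)\subseteq\sib(i)$, $\sib(l')\subseteq\sib(i')$ and $l'\in\sib(l)$, then $l'\in\sib(i)$ and hence $i\in\sib(l')\subseteq\sib(i')$. For $K\in\mathcal K$, the vector $(K\e)_S$ is a function of $\e_{\bar S}$. Therefore $K\e$ is Markov. For the same reason,
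\begin{equation}\label{eq:gauge}
E\ip{\nabla\psi(\e)}{M\e}=0\qquad(\psi\in\I(Q),\ \Id+M\in\mathcal K).
\end{equation}
As $(\Id-A-\Delta)\T=\Id-\Delta\T$, a matrix $B\in\A$ lies in $A+\K(A)$ if and only if $\Id-B=K(\Id-A)$ for some $K\in\mathcal K$. This is an equivalence relation, and the three claims follow.

(b) A matrix is generic exactly when the dimension of $\K(\cdot)$ is minimal, so $B$ is generic. The orthogonal projector $\Pi_{A'}$ onto $\K(A')$ is smooth in $A'$ near $A$. Put $B(A')=A'+\Pi_{A'}(B-A)$, and let $L_B$ be its derivative at $A$. Write $\Id-B(A')=K(A')(\Id-A')$ with $K(A')\in\mathcal K$, and set $K=K(A)$. Differentiating in direction $\Delta$ gives
\[
K\Delta=L_B\Delta+M(\Id-B),\qquad M=\dot KK^{-1},\quad \Id+M\in\mathcal K .
\]
Let $\tilde\psi(e)=\psi(Ke)$. By the proof of (a), this defines a variance preserving bijection. Applying \eqref{eq:gauge} in the model $\theta_B$,
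\[
\ip{D_\theta\tilde\psi}\Delta=E\ip{\nabla\psi(K\e)}{K\Delta V}=\ip{D_{\theta_B}\psi}{L_B\Delta}.
\]

(c) With $\Delta=B-A$, the resolvent identity gives
\begin{equation}\label{eq:resolvent}
\tau(B)-\tau(A)=\sum_{i\in\cn(x,y)}\{(\Id-B)^{-1}\}_{yi}\,(\Delta\T)_{ix}.
\end{equation}
By \eqref{eq:flow} and genericity, $\T_{\pa(i),x}$ lies in the column space of $\T_{\pa(i),R_i}$. Hence each $(\Delta\T)_{ix}$ in the sum vanishes. The same argument gives $\tau\{B(A')\}=\tau(A')$ near $A$, and differentiation gives the second claim. By (b), $\sigma^2(\theta)\le\sigma^2(\theta_B)$. Exchanging $A$ and $B$ gives equality.
\end{proof}

\section{Proofs for Section~\ref{sec:valid}}

\subsection{Proof of Proposition~\ref{prop:cov}}

The derivative of $\Sigma=\T\Omega\T^\top$ in direction $(\Delta,\dot\Omega)$ is
\begin{equation}\label{eq:dsigma}
\dot\Sigma=\T(\Delta\T\Omega+\Omega\T^\top\Delta^\top+\dot\Omega)\T^\top .
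\end{equation}
Write $dH(\dot\Sigma)=\tr(\Gamma'\dot\Sigma)/2$ with $\Gamma'$ symmetric, and put $\Gamma=\T^\top\Gamma'\T$. The influence function is $\{\bar\e^\top\Gamma\bar\e-\tr(\Gamma\Omega)\}/2$. Differentiating $H=\tau$ gives
\[
\ip{\Gamma\Omega\T^\top}{\Delta}+\tr(\Gamma\dot\Omega)/2=\ip{\nabla\tau(A)}\Delta
\]
for all $\Delta\in\A$ and all symmetric $\dot\Omega$ supported on sibling pairs. This is \eqref{eq:linear}. Its first part shows that $\tr(\Gamma\Omega)=0$ and that $\bar\e^\top\Gamma\bar\e/2\in\I(Q)$. Its second part is validity, because $E\{V_j(\Gamma\bar\e)_i\}=(\Gamma\Omega\T^\top)_{ij}$. \qed

\subsection{Proof of Proposition~\ref{prop:dense}}

(a) Let $c$ range over the indicator vectors of single nodes and of bi-directed edges. Consider $\e=\e^0+\sum_ccL_c$ with independent summands. Here $\e^0$ is bounded and Markov, and the $L_c$ are small multiples of Student variables with distinct degrees of freedom $\nu_c\in(2,3)$. These laws are Markov. They are dense, because coordinatewise truncation preserves the Markov property. We show that they are regular for every generic $A$. Note that $l\in R_i$ if and only if $l\in\sib(z)$ for some $z\notin\sib(i)$. Fix such $i$ and $z$.

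For condition (i), suppose that $K\e$ is Markov, where $K=(\Id-B)\T$. Let $a$ and $b$ be rows $i$ and $z$ of $K$, so that $b_z=1$. By independence, $\ip a\e\ip b\e$ is square integrable. Given all other summands, it is a polynomial in $L_c$ whose quadratic coefficient is $\ip ac\ip bc$. Since $EL_c^4=\infty$, this coefficient is zero for every $c$. The single nodes give $a_z=0$ and $a_lb_l=0$. An edge $l\leftrightarrow z$ then gives $0=(a_z+a_l)(1+b_l)=a_l$. Thus $K\in\mathcal K$.

For condition (ii), let $M=\Delta\T$ and suppose that $E\ip{\nabla\psi}{M\e}=0$ for all $\psi\in\I(Q)$. Let $\chi$ be the logarithm of the characteristic function of $\e$ near zero, and let $1_i$ denote a unit vector. Take for $f$ and $g$ the complex exponentials in $e_i$ and $e_z$ with small frequencies $s$ and $t$. After division by the characteristic function at $s1_i+t1_z$, which factorizes, we obtain
\[
s\bigl[M\{\nabla\chi(s1_i+t1_z)-\nabla\chi(s1_i)\}\bigr]_i+t\bigl[M\{\nabla\chi(s1_i+t1_z)-\nabla\chi(t1_z)\}\bigr]_z=0 .
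\]
Now $\chi(u)=\chi_0(u)+\sum_c\chi_c(\ip cu)$ with $\chi_0$ analytic, and no $c$ contains both $i$ and $z$. Fixing $s\ne0$ shows that $\sum_{c:c_z=1}(Mc)_i\,\chi_c'(t)$ is analytic at $t=0$.

The derivative of the characteristic function of $L_c$ is $-t\var(L_c)+E[L_c\{tL_c-\sin(tL_c)\}]$. Substituting $tL_c$ as integration variable and using the Student tail gives
\[
\chi_c'(t)=-t\var(L_c)+\{\gamma_c+o(1)\}\,t^{\nu_c-1}\qquad(t\downarrow0),\quad\gamma_c>0 .
\]
The exponents are distinct and lie in $(1,2)$. Hence $(Mc)_i=0$ whenever $c_z=1$. It follows that $M_{il}=0$ for all $l\in\sib(z)$, and so $\Delta\in\K(A)$.

(b) If $(\Id-B)V$ is Markov, then $B$ belongs to a parameter with covariance matrix $\Sigma$, so $B=A$. In particular $\K(A)=\{0\}$ and $A$ is generic. For $\psi=\bar\e_i\bar\e_l$ with $l\notin\sib(i)$, the number $\ip{D\psi}\Delta$ is entry $(i,l)$ of $\Delta\T\Omega+\Omega\T^\top\Delta^\top$. If all these entries vanish, then some admissible $\dot\Omega$ makes \eqref{eq:dsigma} zero. Hence $\Delta=0$. \qed

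\subsection{Proof of Theorem~\ref{thm:criterion}}

Suppose that \eqref{eq:flow} holds and $\theta$ is regular. By Lemma~\ref{lem:group}, $\tau$ is constant on $A+\K(A)$. It is therefore identified, and $\nabla\tau(A)$ lies in $\K(A)^\perp$, which is the range of $D$.

Suppose that \eqref{eq:flow} fails at $i$. For almost every $A$ we have $\tau_{yi}\ne0$, and $\T_{\pa(i),x}$ lies outside the column space of $\T_{\pa(i),R_i}$. There is then a $\Delta\in\K(A)$, supported on row $i$, with $(\Delta\T)_{ix}\ne0$. Edges into $i$ do not affect $\tau_{yi}$, so \eqref{eq:resolvent} gives $\tau(A+t\Delta)=\tau(A)+t\,\tau_{yi}(\Delta\T)_{ix}$. Both claims now follow from Lemma~\ref{lem:group}(a). \qed

\section{Proofs for Section~\ref{sec:eff}}

\subsection{Proof of Theorem~\ref{thm:lower}}

We construct models $\theta_k=(A,Q_k)\to\theta$ to which Lemma~\ref{lem:tangent} below applies, and for which
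\begin{equation}\label{eq:lsc}
\liminf_{k\to\infty}\sigma^2(\theta_k)\ge\sigma^2(\theta).
\end{equation}
This proves the theorem, because the $\delta$-ball around $\theta$ contains a ball around $\theta_k$ for all large $k$.

Put $s_i=k^{i-p-1}$. Choose a bounded smooth function $c$ with $0\le c'\le1$ that equals the identity on an interval around zero. By dominated convergence, we can take the interval so large that
\[
\|c(\e_l)-\e_l\|_2\le s_l,\qquad\|c(\e_l)-c'(\e_i)\e_l\|_2\le s_l\qquad\text{for all }i,l .
\]
Let $N_1,\dots,N_p$ be standard logistic variables, independent of each other and of $\e$. Let $Q_k$ be the law of $\e'$, where $\e_i'=c(\e_i)+s_iN_i$. Then $Q_k$ is Markov and $W_2(Q_k,Q)\to0$. The logistic density has logarithmic derivative $-\tanh(t/2)$, which is bounded. Since $c$ is bounded too, the density $q$ of $Q_k$ lies between constant multiples of the density of $(s_iN_i)_i$, and $\nabla\log q$ is bounded. So Lemma~\ref{lem:tangent} applies.

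Given $\psi'\in\I(Q_k)$, define $\psi(e)=E\psi'[\{c(e_i)+s_iN_i\}_i]$. As $N_S$ and $N_T$ are independent, $\psi\in\I(Q)$. By Jensen's inequality, $\|\psi(\e)\|_2\le\|\psi'(\e')\|_2$. For an edge $j\to i$,
\[
(D_{\theta_k}\psi'-D_\theta\psi)_{ij}=\sum_{l<i}\tau_{jl}\,E\bigl[\partial_i\psi'(\e')\{\e_l'-c'(\e_i)\e_l\}\bigr].
\]
The term in braces does not involve $N_i$, and its $L^2$ norm is at most $s_l(1+\|N_l\|_2)$. Integrating by parts in $N_i$ turns the expectation into
\[
s_i^{-1}E\bigl[\psi'(\e')\tanh(N_i/2)\{\e_l'-c'(\e_i)\e_l\}\bigr].
\]
Since $s_l/s_i\le1/k$ for $l<i$, we conclude that
\[
|D_{\theta_k}\psi'-D_\theta\psi|\le C\,\|\psi'(\e')\|_2/k ,
\]
where $C$ depends only on $A$.

Suppose that the left side of \eqref{eq:lsc} is a finite number $v$. Along a subsequence, choose valid $\psi_k'\in\I(Q_k)$ with variances tending to $v$. The corresponding $\psi_k\in\I(Q)$ satisfy $\limsup E\psi_k^2\le v$ and $D_\theta\psi_k\to\nabla\tau(A)$. Lower semicontinuity of $\Lambda_\theta$ gives $\sigma^2(\theta)\le v$. \qed

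\begin{lemma}\label{lem:tangent}
Let $Q$ have a positive, continuously differentiable density $q$ with
\[
E\{(1+|\e|^2)|\nabla\log q(\e)|^2\}<\infty .
\]
Suppose that $q/\mu$ is bounded away from $0$ and $\infty$ for a product probability density $\mu$. Then $\sigma^2(\theta)$ is the supremum of the Cram\'er--Rao bounds of the submodels $(A+t\Delta,Q_t)$, where $Q_t$ is Markov and differentiable in quadratic mean at $Q_0=Q$. Moreover, the conclusion of Theorem~\ref{thm:lower} holds at $\theta$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the closure of $\I(Q)$ in $L^2(Q)$. By independence, it contains the centred products of all bounded measurable $f(\e_S)$ and $g(\e_T)$. Differentiating $\cov_t(f,g)=0$ shows that the score of any Markov path is orthogonal to $\mathcal N$. We first prove a converse: every centred $h\perp\mathcal N$ is an $L^2$ limit of bounded scores of Markov paths.

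Take densities with respect to $\mu$. For a function $\rho$ with integral one, let $\rho_C$ be its marginal on the node set $C$. Define functions $\kappa_C$ of $e_C$ recursively by
\begin{equation}\label{eq:cumulant}
\rho_C=\sum_\pi\prod_{C'\in\pi}\kappa_{C'},
\end{equation}
where $\pi$ runs over the partitions of $C$. If $i\in C$ and $|C|\ge2$, then $\kappa_C$ integrates to zero in coordinate $i$. To see this, integrate \eqref{eq:cumulant} in that coordinate. The partitions with block $\{i\}$ already sum to $\rho_{C\setminus i}$, and the other proper partitions vanish by induction.

Let $\Psi(\rho)$ be the sum \eqref{eq:cumulant} for $C=\{1,\dots,p\}$, restricted to partitions into connected blocks. By the last paragraph, $\Psi(\rho)$ has integral one, and its marginal on any $C$ is the sum over partitions of $C$ into connected blocks. For detached $S,T$, each connected subset of $S\cup T$ lies in $S$ or in $T$. Hence
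\[
\Psi(\rho)_{S\cup T}=\Psi(\rho)_S\,\Psi(\rho)_T .
\]
Conversely, suppose that $\rho_{S\cup T}=\rho_S\rho_T$ for all detached pairs. Then $\kappa_C=0$ for every disconnected $C=S\cup T$, because by induction the proper partitions in \eqref{eq:cumulant} sum to $\rho_S\rho_T$. So $\Psi(\rho)=\rho$. This argument is algebraic and remains valid modulo $t^2$ if $\rho$ is a polynomial in $t$.

Now let $\rho=q/\mu$. For $u$ with integral zero, $\Psi(\rho+tu)$ is a polynomial in $t$ with constant term $\rho$. Call its linear coefficient $\mathcal Lu$. It is a finite sum of marginals of $u$ multiplied by bounded functions, so $\mathcal L$ is bounded on $L^2(\mu)$.

For $u=h\rho$, the condition $h\perp\mathcal N$ says that $u_{S\cup T}=u_S\rho_T+\rho_Su_T$. Thus $\rho+tu$ factorizes modulo $t^2$, and $\mathcal Lu=u$. Choose a bounded $u'$ with integral zero that is close to $u$ in $L^2(\mu)$. For small $t$, the function $q_t=\mu\Psi(\rho+tu')$ is positive and is therefore a Markov density. It satisfies $q_t/q=1+th'+O(t^2)$ uniformly, where $h'=\mathcal Lu'/\rho$ is bounded and close to $h$ in $L^2(Q)$. This proves the converse.

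The models $(A+t\Delta,q_t)$ converge to $\theta$, and in them $V$ has density $q_t\{(\Id-A-t\Delta)v\}$. This family is differentiable in quadratic mean, with score
\[
s_\Delta+h',\qquad s_\Delta=-\ip{\nabla\log q(\e)}{\Delta V}.
\]
For $q_t=q$ this is Lemma 7.6 of \citet{vdV}. The general case follows because linear changes of variables act strongly continuously on $L^2$. Since $(\Delta V)_i$ does not involve $\e_i$, integration by parts gives
\begin{equation}\label{eq:parts}
Es_\Delta=0,\qquad E(s_\Delta\psi)=\ip{D\psi}\Delta\quad(\psi\in\I(Q)).
\end{equation}
So $I_\theta(\Delta)=\|s'_\Delta\|_2^2$, where $s'_\Delta$ is the projection of $s_\Delta$ onto $\mathcal N$. Every submodel in direction $\Delta$ has at least this information. Taking $h=s_\Delta'-s_\Delta$ gives submodels with information arbitrarily close to it. We may keep their information positive by adding to $u'$ a small non-zero centred function of $e_1$, which changes the first marginal of $\mathcal Lu'$.

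By \eqref{eq:dual}, $\sigma^2(\theta)=\sup_\Delta\ip{\nabla\tau(A)}\Delta^2/I_\theta(\Delta)$, with $0/0=0$. This is the first claim. The local asymptotic minimax theorem \citep[Theorem 8.11]{vdV} bounds the limiting maximal risk in each submodel from below by $\mathrm{risk}_\ell$ of its Cram\'er--Rao bound. This gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We write $m_\theta,J_\theta,\C_\theta$ for the population quantities. The feature maps are bounded and have bounded first and second derivatives. Hence these three quantities are jointly continuous in $(\theta,B)$. The first two derivatives of $m_\theta$ in $B$, and the first derivative of $\C_\theta$, are bounded by a constant times $1+E|V|^2$. The same bounds hold for empirical laws.

Let $\theta=(A,Q)$ be regular and $R=|A|+1$. We claim that there are a constant $c_0$ and an open neighbourhood $\mathcal U$ of $\theta$ such that
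\begin{equation}\label{eq:error}
\dist\{B,F(\theta')\}\le c_0\|m_{\theta'}(B)\|\qquad(\theta'\in\mathcal U,\ |B|\le R),
\end{equation}
where $F(\theta')=A'+\K(A')$.

First let $B\in F(\theta)$. By Lemma~\ref{lem:group}, the range of $D_{\theta_B}$ lies in $\K(A)^\perp$ and is mapped by $L_B^*$ onto the range of $D_\theta$, which is $\K(A)^\perp$. The two ranges thus coincide. By Lemma~\ref{lem:dual}, $\ker J_\theta(B)=\K(A)$.

If the claim fails, there are $\theta_n\to\theta$ and $B_n\to B$ with $d_n=\dist\{B_n,F(\theta_n)\}>0$ and $\|m_{\theta_n}(B_n)\|/d_n\to0$. Then $m_\theta(B)=0$, so $B\in F(\theta)$. Continuity of $\Pi_{A'}$ gives $d_n\to0$. Let $B_n'$ be the projection of $B_n$ onto $F(\theta_n)$. Along a subsequence, $(B_n-B_n')/d_n$ tends to a unit vector $\Delta\perp\K(A)$. Expanding $m_{\theta_n}$ at its zero $B_n'$ gives $J_\theta(B)\Delta=0$, a contradiction.

Shrink $\mathcal U$ so that all its members have generic $A'$ with $|A'|<R$. Let $\Theta^\circ$ be the union of these neighbourhoods over all regular models. It is dense by Proposition~\ref{prop:dense}. By \eqref{eq:error} and Lemma~\ref{lem:group}(c), Lemma~\ref{lem:master} below applies at every $\theta\in\Theta^\circ$.

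Its parts (a) and (b) show that the limit superior of the risk along any sequence $\theta_n\to\theta$ is at most $\mathrm{risk}_\ell\{\sigma^2(\theta)\}$. A diagonal argument and Theorem~\ref{thm:lower} give (ii). At a fixed $\theta$, part (c) and Lemma~\ref{lem:group} give
\[
\hat\sigma^2\ge\Lambda_\theta(L_{B_n}^*b_n)-o_P(1),\qquad L_{B_n}^*b_n=\nabla\tau(A)+o_P(1).
\]
By lower semicontinuity and part (a), $\hat\sigma^2\to\sigma^2(\theta)$ in probability. With part (b), this gives (i). \qed

\begin{lemma}\label{lem:master}
Let $\theta\in\mathcal U\subseteq\Theta$ and $R>|A|$. Suppose that for each $\theta'\in\mathcal U$ there is a closed set $F(\theta')\ni A'$ on which $m_{\theta'}=0$ and $\tau=\tau(A')$, and that \eqref{eq:error} holds. Suppose also that $\sigma^2(\theta_B)=\sigma^2(\theta)$ for $B\in F(\theta)$. Then $\sigma^2(\theta)<\infty$, and the following hold under any sequence $\theta_n=(A_n,Q_n)\to\theta$ in $\mathcal U$.

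(a) $\hat\sigma^2\le\sigma^2(\theta)+o_P(1)$.

(b) The bounded Lipschitz distance between $N(0,\hat\sigma^2)$ and the law of $n^{1/2}\{\hat\tau-\tau(A_n)\}$ given the pilot sample is $o_P(1)$.

(c) If $\theta_n=\theta$, there are random $B_n\in F(\theta)$, bounded in probability, and $b_n=\nabla\tau(B_n)+o_P(1)$ such that $\hat\sigma^2\ge\Lambda_{\theta_{B_n}}(b_n)-o_P(1)$.
\end{lemma}

\begin{proof}
Write $m_n,J_n,\C_n$ for the quantities under $\theta_n$. Put $r_n=n^{-1/2}\log n$, and fix $R'$ with $|A|<R'<R$.

\emph{Step 1: population weights.} Let $\theta'\in\mathcal U$, $B\in F(\theta')$ with $|B|<R$, and $J=J_{\theta'}(B)$. For $\Delta\in\A$ and $t\downarrow0$, \eqref{eq:error} gives points $B+t\Delta_t\in F(\theta')$ with $|\Delta_t-\Delta|\le c_0\|J\Delta\|+O(t)$. A limit point $\Delta_0$ of $\Delta_t$ satisfies
\[
J\Delta_0=0,\qquad\ip{\nabla\tau(B)}{\Delta_0}=0,\qquad|\Delta-\Delta_0|\le c_0\|J\Delta\| .
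\]
Thus $\nabla\tau(B)$ lies in the range of $J^*$, and the non-zero singular values of $J$ are at least $1/c_0$. In particular $\sigma^2(\theta)<\infty$.

Fix $\eta>0$. We claim that there is a constant $C_\eta$ such that, for all large $n$ and all $B\in F(\theta_n)$ with $|B|\le R'$, some $w$ satisfies
\begin{equation}\label{eq:weights}
\|w\|\le C_\eta,\qquad J_n(B)^*w=\nabla\tau(B),\qquad\ip w{\C_n(B)w}\le\sigma^2(\theta)+\eta .
\end{equation}
By compactness it suffices to consider a convergent subsequence $B_n\to B$ of such points. Then $m_\theta(B)=0$, so $B\in F(\theta)$ by \eqref{eq:error}. Applying \eqref{eq:kernel} to $\theta_B$, choose $w$ with $J_\theta(B)^*w=\nabla\tau(B)$ and $\ip w{\C_\theta(B)w}<\sigma^2(\theta)+\eta$. Add to it the correction $\{J_n(B_n)^*\}^+\{\nabla\tau(B_n)-J_n(B_n)^*w\}$. The pseudo-inverse has norm at most $c_0$, so the correction tends to zero. The claim follows.

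\emph{Step 2: uniform rates.} Consider the pilot means of $\Phi_S(e_S)$, $\xi$ and $\xi\otimes\xi$, with population centring. These variables are bounded and take values in Hilbert spaces. Apply the bounded differences inequality and a union bound to a grid of mesh $1/n$ in $\{|B|\le R+1\}$. On the grid, all means are then within $O_P(r_n)$ of their expectations. Their Lipschitz constants in $B$ are $O_P(1)$, so the bound extends to the whole ball. Empirical centring adds an error of the same order. Therefore
\[
\|\hat m-m_n\|+\|\hat\C-\C_n\|=O_P(r_n),\qquad\|\hat J-J_n\|=O_P(r_n^{1/2}),
\]
uniformly over $|B|\le R$. The second bound follows from the first by difference quotients with step $r_n^{1/2}$, since second derivatives are $O_P(1)$.

\emph{Step 3: the pilot estimate.} Comparing the criterion at $\hat A$ and $A_n$ gives $|\hat A|^2\le|A_n|^2+o_P(1)$ and $\|\hat m(\hat A)\|=o_P(1)$. Let $B_n$ be a point of $F(\theta_n)$ nearest to $\hat A$, at distance $d_n$. By \eqref{eq:error}, $d_n=o_P(1)$, so $|B_n|\le R'$ with probability tending to one. Comparing the criterion at $\hat A$ and $B_n$ now gives
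\[
d_n\le c_0\|m_n(\hat A)\|\le O_P(r_n)+2c_0Rd_n/\log n .
\]
Hence $d_n=O_P(r_n)$.

\emph{Step 4: the estimated weights.} Insert into \eqref{eq:ridge} the weight from \eqref{eq:weights} for $B=B_n$. Its last term is $O_P(n^{1/4}r_n)=o_P(1)$. Since $\eta$ is arbitrary, the minimum of \eqref{eq:ridge} is at most $\sigma^2(\theta)+o_P(1)$. This proves (a). Together with Step 2 it also gives
\begin{equation}\label{eq:rates}
\|\hat w\|=O_P(n^{1/8}),\qquad|J_n(\hat A)^*\hat w-\nabla\tau(\hat A)|=O_P\{n^{-1/8}(\log n)^{1/2}\}.
\end{equation}
Consequently $\hat\sigma^2=\ip{\hat w}{\C_n(B_n)\hat w}+o_P(1)$ and $J_n(B_n)^*\hat w=\nabla\tau(B_n)+o_P(1)$. By \eqref{eq:kernel}, this proves (c) with $b_n=J_n(B_n)^*\hat w$.

\emph{Step 5: bias and noise.} Expand $m_n(B_n)=0$ and $\tau(B_n)=\tau(A_n)$ around $\hat A$. This gives
\[
\tau(\hat A)+\ip{\hat w}{m_n(\hat A)}-\tau(A_n)=\ip{J_n(\hat A)^*\hat w-\nabla\tau(\hat A)}{B_n-\hat A}+O_P\{(1+\|\hat w\|)d_n^2\},
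\]
which is $o_P(n^{-1/2})$ by \eqref{eq:rates}.

Now condition on the pilot sample. The quantity $\tilde m(\hat A)$ differs from the sample mean of the population-centred $\xi$ by products of two centred means, which are $O_P(1/n)$. So, up to $o_P(n^{-1/2})$, the term $\ip{\hat w}{\tilde m(\hat A)-m_n(\hat A)}$ is an average of $n-o(n)$ independent centred copies of $\ip{\hat w}\xi$. These are bounded by $O_P(n^{1/8})$ and have variance $\hat\sigma^2+O_P(n^{1/4}r_n)$, which is bounded in probability. Lindeberg's theorem gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

(i) Consider a product in Definition~\ref{def:inst}. Let $f_1$ and $g_1$ be the linear regressions of its two factors on $\bar\e_S$ and $\bar\e_T$. By independence, the product minus $f_1g_1$ is orthogonal to all polynomials of degree at most two in $\e_{S\cup T}$. Gaussian conditional expectations do not raise degrees, so it is orthogonal to all such polynomials in $\e$. These include $s_\Delta$, and \eqref{eq:parts} holds for Gaussian $q$. Passing to $f_1g_1$ in every term is therefore an orthogonal projection that preserves $D\psi$. So only the functions $\bar\e^\top\Gamma\bar\e/2$, with $\Gamma$ zero on sibling pairs, are needed. Their variance is $\tr(\Gamma\Omega\Gamma\Omega)/2$, and $\sigma^2=\sigma^2_{\rm lin}$ follows.

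The Cram\'er--Rao bound for a function of $A$ with gradient $b$ is the least variance of a centred function that has covariance $\ip b\Delta$ with each $s_\Delta$ and is orthogonal to the scores for $E\e$ and $\Omega$. All these scores have degree at most two, so we may take the function to be such a polynomial. Orthogonality to the mean scores removes its linear part. Orthogonality to the scores for $\Omega$ makes $\Gamma$ vanish on sibling pairs. The two minimization problems thus coincide. In the usual form of the Cram\'er--Rao bound,
\begin{equation}\label{eq:cr}
\Lambda_\theta(b)=\sup_{\Delta,\dot\Omega}\frac{2\ip b\Delta^2}{\tr\{(\Sigma^{-1}\dot\Sigma)^2\}},
\end{equation}
with $\dot\Sigma$ as in \eqref{eq:dsigma} and $0/0=0$.

(ii) Let $H$ be the rational function. Let $\phi$ be the polynomial map $(A,\Omega)\mapsto\Sigma$, with maximal rank $k$ and image $\mathcal M$. By semialgebraic stratification \citep[Chapters 2 and 9]{BCR}, $\mathcal M$ has dimension $k$, and two of its subsets have smaller dimension: the image of the points of rank below $k$, and the set of points near which $\mathcal M$ is not a $k$-dimensional manifold. Their preimages are semialgebraic and contain no open set, so they are null. We exclude them, as well as the null set where the denominator of $H$ vanishes.

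At every point of $\phi^{-1}(\Sigma)$ the rank is then $k$. So this fibre is a manifold with tangent spaces $\ker d\phi$, and $d\phi$ maps onto the tangent space of $\mathcal M$ at $\Sigma$. The fibre is the graph of $B\mapsto(\Id-B)\Sigma(\Id-B)^\top$ over $F(\theta)=\{B:m_\theta(B)=0\}$, and $\tau=H(\Sigma)$ on this set.

By \eqref{eq:cr}, $\Lambda_{\theta_B}(b)$ is finite exactly when $b$ is normal to $F(\theta)$ at $B$. By \eqref{eq:kernel}, $\ker J_\theta(B)$ is therefore the tangent space of $F(\theta)$. The contradiction argument for \eqref{eq:error} now applies with $\mathcal U=\{\theta\}$, because the limiting direction $\Delta$ is a unit normal to $F(\theta)$.

For $b=\nabla\tau(B)$ the numerator in \eqref{eq:cr} is $2\,dH(\dot\Sigma)^2$. Hence $\sigma^2(\theta_B)$ does not depend on $B\in F(\theta)$, and Lemma~\ref{lem:master} applies. Finally, each tangent vector $\dot\Sigma$ has preimages $(\Delta,\dot\Omega)$ that are bounded as $B$ ranges over a compact part of $F(\theta)$. Inserting them into \eqref{eq:cr} shows that $\Lambda_{\theta_{B_n}}(b_n)\ge\sigma^2(\theta)-o_P(1)$ in part (c) of that lemma. So $\hat\sigma^2\to\sigma^2(\theta)$ in probability, and the claim follows.

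(iii) Let $\{i,j\}$ and $\{k,l\}$ be pairs of non-siblings. If the pairs share a node, that node is isolated in their union. Otherwise the union induces a subgraph of a four-cycle, which by assumption is disconnected. In both cases $\bar\e_i\bar\e_j\bar\e_k\bar\e_l$ is integrable and splits into two independent monomials. Its mean is either zero or a product of two entries of $\Omega$. Hence, under every Markov $Q$ with covariance $\Omega$, the function $\bar\e^\top\Gamma\bar\e/2$ has its Gaussian variance. It is valid whenever \eqref{eq:linear} holds. \qed

\subsection{Proof of Theorem~\ref{thm:select}}

Let $O$ be the complement of $U$, which we may assume to be non-empty. The sets $U$ and $O$ are detached. Put $\zeta=\T_{\pa(U),O}\,\bar\e_O$ and $\Xi=\cov(\zeta)$, so that
\begin{equation}\label{eq:zeta}
V_{\pa(U)}-EV_{\pa(U)}=\zeta+\T_{\pa(U),U}\,\bar\e_U .
\end{equation}
Let $\I_0\subseteq\I(Q)$ consist of the functions $\psi_0(\e_U)+\zeta^\top f(\e_U)$. Here $\psi_0$ is an instrument function of $\e_U$, and $f$ is centred with bounded continuous derivative. Split $\Delta=\Delta_U+\Delta_O$ according to the heads of the edges, and define $I_0(\Delta_U)$ like $I_\theta(\Delta_U)$ but with the supremum over $\I_0$.

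We first show that $I_\theta(\Delta_U)=I_0(\Delta_U)$. By Lemma~\ref{lem:dual}, it suffices to consider $\psi$ with bounded factors. Put $\psi_0(e_U)=E\psi(e_U,\e_O)$, and let $f(e_U)$ be $\Xi^+E\{\zeta\psi(e_U,\e_O)\}$ minus its mean. Since $\e_{S\cap O}$ and $\e_{T\cap O}$ are independent, $\psi_0$ is an instrument function. The function $\psi_0+\zeta^\top f\in\I_0$ is an orthogonal projection of $\psi$. By \eqref{eq:zeta}, it has the same value of $E(V_j\partial_i\psi)$ for every edge $j\to i$ with $i\in U$. This proves the equality.

We next show that $I_\theta(\Delta_U+\Delta_O)\ge I_0(\Delta_U)$. Let $N=(\T\Delta_O\T)_{\pa(U),U}$. Its columns lie in the range of $\T_{\pa(U),O}$, which is the range of $\Xi$. Put $\chi=\zeta^\top\Xi^+N\bar\e_U\in\I_0$. For $\psi=\psi_0+\zeta^\top f\in\I_0$,
\[
\ip{D\psi}{\Delta_O}=E(f^\top N\bar\e_U)=E(\psi\chi),\qquad\ip{D\chi}{\Delta_U}=\sum_{j\to i,\ i\in U}\Delta_{ij}N_{ji}=0 .
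\]
The last sum vanishes because $N_{ji}\ne0$ requires $i<j$. Therefore
\[
2\ip{D(\psi+\chi)}{\Delta_U+\Delta_O}-E(\psi+\chi)^2=2\ip{D\psi}{\Delta_U}-E\psi^2+E\chi^2 ,
\]
which gives the inequality.

The gradient $\nabla\tau(A)$ vanishes on edges into $O$, since $O$ contains no causal node. So \eqref{eq:dual} becomes
\[
\sigma^2(\theta)=\sup_{\Delta_U}\{2\ip{\nabla\tau(A)}{\Delta_U}-I_0(\Delta_U)\}.
\]
The latent projection retains all parents of $U$. It therefore preserves the equations and errors of $U$, the bi-directed edges at $U$, and all total effects among the retained nodes. By \eqref{eq:zeta}, it also preserves $\zeta$. The right side is thus the same in both models. \qed

\end{document}
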